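\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ave}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Free cumulants of extensive observables from the decay of a two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full eigenstate thermalization hypothesis (ETH) predicts that sums of matrix elements over loops of distinct eigenstates equal the microcanonical free cumulants. For extensive observables, this identity has been derived from an ansatz imposed at every order. We prove it from a single dynamical condition, the mean-square decay of the two-point function. The proof covers translation-invariant spin lattices with clustering, including chains at every nonzero temperature. For $N$ sites, both sides at order $q$ equal $N^{q/2}$ times an explicit sum over connected chord diagrams, up to $o(N^{q/2})$. This holds at all times much smaller than the linear size, and for energy windows from any fixed width up to the sharp threshold $\sqrt N$. The decay condition is also necessary if the identity is to survive the mixing of nearly degenerate levels. It follows that extensive observables do not become free at these times, and that the rescaled fourth ETH function is singular in frequency.
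\end{abstract}

\maketitle

\section{Introduction}

The eigenstate thermalization hypothesis (ETH) describes isolated quantum systems through the statistics of matrix elements in the energy eigenbasis \cite{deutsch,srednicki,dalessio}. Its full version \cite{FK} postulates a smooth function $F^{(q)}$ for each cyclic product of $q$ matrix elements, and a factorization rule for repeated indices. Free probability organizes this hierarchy: sums over loops of $q$ distinct eigenstates, the ETH cumulants $k_q$, should reproduce the thermal free cumulants $\kappa_q$ \cite{PFK,PFP}.

Fritzsch, Prosen and Pappalardi \cite{FPP} extended this picture to extensive observables. For an energy window of width $\Delta$ in a system of $N$ sites, they argued that
\begin{equation}\label{eq:FPP}
\kappa_q^E=\ave{k_q}_E+O(\Delta^2,N^{-1}).
\end{equation}
Their derivation assumes the full ETH ansatz at every order and uses saddle-point estimates. Later work has addressed finite-size corrections \cite{zhang}, subleading and multi-trace terms \cite{vallini,abdalla}, integrable models \cite{alves,pathak} and a solvable circuit \cite{boundary}. To our knowledge, the identity has not been proved for extensive observables of lattice Hamiltonians, and the values of the higher cumulants have not been determined.

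In this work we do both, \emph{without assuming any form of ETH}. We compute the free cumulants of an extensive observable at all orders (Theorem~\ref{th:free}). We then show that its ETH cumulants are given by the same formula in most eigenstates, provided that one two-point function decays (Theorem~\ref{th:eth}). Comparing the two gives the exact range of windows in which the identity holds. Finally, we show that the decay condition cannot be weakened if the identity is to be stable under small perturbations (Theorem~\ref{th:conv}).

Several ingredients have a history. Gaussian fluctuations of extensive observables in clustering states are established in Refs.~\cite{GVV,matsui}. The ensemble dependence of their variance, which is the case $q=2$ in Refs.~\cite{dalessio,FPP}, goes back to Ref.~\cite{LPV}. Connected pairings are the free cumulants of a Gaussian variable \cite{lehner}. Bounds on matrix elements by time averages are standard in quantum ergodicity, where weak mixing controls the off-diagonal elements \cite{zelditch}; see Ref.~\cite{biroli} for the weak ETH of local observables. The relation between loop sums and free cumulants is also central to traffic probability \cite{aumale,gorini}. The main new step is to control every index diagram of an extensive observable, in a thermal window, by its two-point function.

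Section~\ref{sec:fluct} sets up the ensembles and states a Wick theorem for energy windows. Section~\ref{sec:full} contains the three theorems and the analysis of the diagrams. Section~\ref{sec:ex} gives consequences and examples, and Sec.~\ref{sec:concl} concludes. The technical estimates are proved in the appendices.

\section{Fluctuations in canonical and microcanonical ensembles}\label{sec:fluct}

\subsection{Ensembles}

We place finite-dimensional spins on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$. The Hamiltonian $H=\sum_xh_x$ and the observable $A=\sum_xa_x$ are sums of translates of fixed Hermitian operators of finite support, and $H$ is not a multiple of the identity. We write $O(z)=e^{izH}Oe^{-izH}$. Matrix elements refer to an arbitrary orthonormal eigenbasis $H|i\rangle=E_i|i\rangle$ of the full Hilbert space. Degeneracies are allowed.

As in Ref.~\cite{FPP}, the microcanonical state is $\rho_E\propto e^{-(H-E)^2/2\Delta^2}$, with weights $p_i$ and expectation $\av{\cdot}_E$. We assume $\Delta\ge\Delta_0$ for an arbitrary fixed $\Delta_0>0$, and $\Delta^2/N\to\delta\in[0,\infty)$. Let $\rho_\beta$ be the Gibbs state. By monotonicity there is a unique $\beta=\beta_N$ with $E+\beta\Delta^2=\av H_\beta=:E_*$. Completing the square gives
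\begin{equation}\label{eq:square}
\rho_E\propto\rho_\beta\,e^{-(H-E_*)^2/2\Delta^2}.
\end{equation}
We include the canonical ensemble as the case $\Delta=\delta=\infty$, $\rho_E=\rho_\beta$.

Throughout, we make two assumptions on the Gibbs states.
\begin{itemize}
\item[(G1)] As $L\to\infty$, $\beta_N$ has a finite limit and the expectation of each local operator converges.
\item[(G2)] If $O_1$ is supported in a cube of side $\ell$, and $O_2$ at distance at least $r$ from that cube, then for every $k$
\[
|\av{O_1O_2}_\beta-\av{O_1}_\beta\av{O_2}_\beta|\le c_k\,\ell^dr^{-k}\|O_1\|\|O_2\|,
\]
with $c_k$ independent of $N$.
\end{itemize}
Convergence of $\beta_N$ fixes the energy density. The remaining requirements hold for chains at every finite $\beta$. Indeed, the infinite-volume equilibrium (KMS) state is unique \cite{araki75}, and Theorem~1 of Ref.~\cite{KK} bounds correlations on any finite-range chain by $c\,e^{-\sqrt{r/\xi}}$. It applies to the ring folded at the center of the support of $O_1$. The requirements also hold in every dimension for small $|\beta|$ \cite{BR,kliesch}.

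The symbol $\lesssim$ hides constants independent of $N$, and all orders $q$ are fixed as $N\to\infty$. \emph{Times may depend on $N$, subject only to $t=o(L)$.} Since these sequences are arbitrary, our estimates are uniform over $|t|\le T_N$ for any prescribed $T_N=o(L)$.

\subsection{Fluctuation operators}

An operator $b$, possibly depending on $N$, is \emph{quasi-local} if $\|b\|\lesssim1$ and, for every $k$, it lies within $O(r^{-k})$ of an operator supported within distance $r$ of the origin. It is \emph{admissible} if $b(z)$ is quasi-local uniformly on some fixed disc $|z|\le\theta_0$. Local operators are admissible. For admissible $b$ and $B\subseteq\Lambda$, we define the \emph{fluctuation operator}
\[
Z^B=N^{-1/2}\sum_{x\in B}\big(b_x-\av b_\beta\big),\qquad Z=Z^\Lambda .
\]
A \emph{monomial} is a product $Z_1(t_1)\cdots Z_n(t_n)$ of such operators.

Three thermodynamic constants enter our results:
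\begin{equation}
v=\lim\frac{\mathrm{Var}_\beta(H)}{N},\qquad
\lambda=\lim\frac{\mathrm{Cov}_\beta(A,H)}{\mathrm{Var}_\beta(H)},\qquad
w=\frac{v\delta}{v+\delta}.
\end{equation}
The limits exist by (G1) and (G2), and App.~\ref{app:window} shows that $v>0$. In the canonical case $w=v$. We split the observable into a part along the energy and a remainder,
\begin{equation}
\frac{A-\av A_\beta}{\sqrt N}=X+\lambda Y,\qquad Y=\frac{H-E_*}{\sqrt N}.
\end{equation}
Then $\av{X(t)Y}_\beta$ is independent of $t$ and tends to zero. Put $C_N(t)=\av{X(t)X}_\beta$. By (G1), (G2) and the Lieb--Robinson bound \cite{LR}, it converges locally uniformly to a positive-definite function
\[
C(t)=\int e^{i\omega t}\mu(d\omega).
\]

\subsection{A Wick theorem in an energy window}

For $P=X(t_1)\cdots X(t_n)$, define the Gaussian value and the centered monomial by
\begin{equation}
\G(P)=\sum_{\text{pairings}}\ \prod_{\{j<k\}}C_N(t_j-t_k),\qquad \tilde P=P-\G(P).
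\end{equation}
We extend $\G$ linearly, with $\G(1)=1$. It is useful to dominate the window by a weight with exponential tails,
\begin{equation}
\chi=\frac{\sqrt N}{\Delta}\,\rho_\beta\,e^{-|H-E_*|/\Delta}.
\end{equation}
In the canonical case we set $\chi=\rho_\beta$.

\begin{proposition}\label{pr:wick}
\begin{itemize}
\item[(a)] One has $\rho_E\lesssim\chi$ and $\Tr\chi\lesssim1$. Every monomial obeys $|\Tr\chi P|+|\av P_E|\lesssim1$.
\item[(b)] If $P$ is a monomial in $X$, then $\Tr\chi\tilde P\to0$ and $\av{Y^m\tilde P}_E\to0$ for all $m\ge0$.
\item[(c)] The moments $\av{Y^m}_E$ converge to those of a centered Gaussian of variance $w$. If $\delta=0$, then $\Tr\chi Y^2\to0$.
\end{itemize}
\end{proposition}

The proof is in App.~\ref{app:window}. In short, \emph{the window changes the variance of $Y$ and leaves the Gaussian statistics of $X$ untouched.}

\section{Full ETH for extensive observables}\label{sec:full}

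\subsection{Free cumulants}

Let $NC(q)$ denote the non-crossing partitions of $\{1,\dots,q\}$. The free cumulants are defined recursively \cite{NS} by
\begin{equation}\label{eq:momcum}
\av{A(t_1)\cdots A(t_q)}_E=\sum_{\varpi\in NC(q)}\ \prod_{B\in\varpi}\kappa^E_{|B|}(\vec t_B).
\end{equation}
Draw a pairing as a set of chords on a circle. It is \emph{connected} if any two chords are linked by a sequence of crossings. For a function $f$, set
\begin{equation}
\Phi_q[f](\vec t\,)=\sum_{\text{connected pairings}}\ \prod_{\{j<k\}}f(t_j-t_k).
\end{equation}
This vanishes for odd $q$. For $q=2,4,6,8$ it has $1,1,4,27$ terms, and
\[
\Phi_2=f(t_1-t_2),\qquad \Phi_4=f(t_1-t_3)f(t_2-t_4).
\]
The connected components of a pairing form a non-crossing partition. Grouping pairings by this partition gives \cite{lehner}
\begin{equation}\label{eq:lehner}
\sum_{\text{pairings}}\ \prod_{\{j<k\}}f(t_j-t_k)=\sum_{\varpi\in NC(q)}\ \prod_{B\in\varpi}\Phi_{|B|}[f](\vec t_B).
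\end{equation}

\begin{theorem}\label{th:free}
For every $q\ge2$ and all times $t_j=o(L)$,
\begin{equation}
N^{-q/2}\kappa_q^E(\vec t\,)=\Phi_q[C_N+\lambda^2w](\vec t\,)+o(1).
\end{equation}
\end{theorem}

\begin{proof}
Expand a product of factors $X(t_j)+\lambda Y$ and move each $Y$ to the left. We have $[X(t),Y]=iN^{-1/2}\dot X(t)$, and $\dot X$ is a fluctuation operator. The commutators therefore contribute $O(N^{-1/2})$, by Proposition~\ref{pr:wick}(a). By parts (b) and (c), the remaining terms obey Wick's rule with covariance $C_N+\lambda^2w$, up to $o(1)$.

Free cumulants are polynomials in the moments, which are bounded here. For $q\ge2$ they do not change when a constant is added to $A$. The claim follows by comparing Eqs.~\eqref{eq:momcum} and \eqref{eq:lehner}.
\end{proof}

In particular, $C(t)$ is the limit of $\kappa_2^E(t,0)/N$ in any window with $\Delta=o(\sqrt N)$.

\subsection{ETH cumulants}

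The ETH cumulant of an eigenstate is the sum over simple loops through it,
\begin{equation}\label{eq:kq}
k_q^{i}(\vec t\,)=\sum_{\substack{i_1,\dots,i_{q-1}\\ i,i_1,\dots,i_{q-1}\ \text{distinct}}}A(t_1)_{ii_1}A(t_2)_{i_1i_2}\cdots A(t_q)_{i_{q-1}i},
\qquad \ave{k_q}_E=\sum_ip_ik_q^i .
\end{equation}
In place of the full ETH ansatz, we use the condition
\begin{equation}\label{eq:D}
\lim_{S\to\infty}\frac1S\int_0^S|C(t)|^2dt=0.\tag{D}
\end{equation}
By Wiener's theorem, (D) says that $\mu$ has no atoms. It holds whenever $C(t)\to0$, however slowly.

\begin{theorem}\label{th:eth}
Assume \textup{(D)}. For every $q\ge2$, every choice of eigenbasis and all times $t_j=o(L)$,
\begin{equation}
\sum_ip_i\,\Big|N^{-q/2}k_q^i(\vec t\,)-\Phi_q[C_N](\vec t\,)\Big|^2\longrightarrow0 .
\end{equation}
\end{theorem}

The limit does not depend on the width of the window. Combining this with Theorem~\ref{th:free} gives the rigorous form of Eq.~\eqref{eq:FPP}.

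\begin{corollary}\label{cor}
Assume \textup{(D)}. If $\Delta=o(\sqrt N)$ or $\lambda=0$, then for all $q\ge2$ and $t_j=o(L)$,
\begin{equation}\label{eq:main}
\kappa_q^E(\vec t\,)=\ave{k_q(\vec t\,)}_E+o(N^{q/2})=N^{q/2}\Phi_q[C_N](\vec t\,)+o(N^{q/2}).
\end{equation}
Otherwise the first equality fails at every even order, already at equal times. In all cases,
\[
N^{-q/2}\big(\kappa_q^E-\ave{k_q}_E\big)=\Phi_q[C_N+\lambda^2w]-\Phi_q[C_N]+o(1).
\]
\end{corollary}

\subsubsection{Index diagrams}

A \emph{word} is a product $U_0Z_1U_1\cdots Z_nU_n$ of fluctuation operators $Z_k$ and diagonal matrices with $\|U_k\|\le1$. Real-time evolution can be absorbed into the $U_k$. A \emph{mixture} is an integral of words of bounded length against a complex measure of bounded total variation. Put $\|M\|_\chi^2=\Tr\chi MM^\dagger$, and write $M\approx M'$ if $\|M-M'\|_\chi\to0$.

\begin{lemma}\label{lem:ideal}
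For mixtures $W,M,W'$, one has $|\Tr\chi W|\lesssim1$ and
\[
\|WMW'\|_\chi+\|M^\dagger\|_\chi\lesssim\|M\|_\chi^{\,c}.
\]
The exponent $c>0$ and the implicit constants are uniform in the diagonal factors.
\end{lemma}

Thus a negligible factor makes a whole product negligible, although $\|X\|$ grows with $N$. The proof is in App.~\ref{app:ideal}.

Let $\pi$ be a partition of the positions $\{0,\dots,q\}$ with $0\sim q$, where $a\sim b$ means that $a$ and $b$ share a block. Its \emph{diagram} is the diagonal matrix
\begin{equation}
D_\pi(P_1,\dots,P_q)_{i_0i_q}=\sum_{i_1,\dots,i_{q-1}}\mathbf 1[\,i_a=i_b\Leftrightarrow a\sim b\,]\,(P_1)_{i_0i_1}\cdots(P_q)_{i_{q-1}i_q}.
\end{equation}
The indicator is a product of factors $\delta_{i_ai_b}$ and $1-\delta_{i_ai_b}$. Each Kronecker symbol is an average $\delta_{ij}=\mathbb E\,z_i\bar z_j$ over independent uniform phases. Using a fresh set of phases for each symbol gives
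\begin{equation}\label{eq:phases}
D_\pi=\int U_0P_1U_1\cdots P_qU_q\;d\nu_\pi ,
\end{equation}
with diagonal unitaries $U_k$ and a measure whose total variation depends only on $q$. So diagrams of mixtures are mixtures, and $D_\pi\approx0$ as soon as one argument is $\approx0$.

We call $\pi$ \emph{crossing} if there are $a<b<a'<b'$ with $a\sim a'\not\sim b\sim b'$. A non-crossing $\pi$ cuts the cycle of $q$ edges into simple loops. Their edge sets form a partition $\pi^*\in NC(q)$, and the Kreweras map $\pi\mapsto\pi^*$ is a bijection \cite{NS}.

Under (D), we shall prove the two properties on which Ref.~\cite{FPP} bases Eq.~\eqref{eq:FPP}:
\begin{enumerate}
\item \emph{Crossing diagrams vanish.} If $\pi$ is crossing and the $P_k$ are monomials in $X$, then $D_\pi(P_1,\dots,P_q)\approx0$.
\item \emph{Non-crossing diagrams factorize.} If $\pi$ is non-crossing, then
\[
D_\pi\big(X(t_1),\dots,X(t_q)\big)\approx\prod_{B\in\pi^*}\Phi_{|B|}[C_N](\vec t_B).
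\]
\end{enumerate}
Theorem~\ref{th:eth} is Property 2 for the simple loop. Indeed, $A-\sqrt NX$ is diagonal, so it drops out of Eq.~\eqref{eq:kq} for $q\ge2$, and $p_i\lesssim\chi_{ii}$. When $\lambda w=0$, Proposition~\ref{pr:wick} gives $(A-\av A_E)/\sqrt N\approx X$. Both properties then hold for the centered observable as well.

\subsubsection{Derivation}

Condition (D) enters only through the next lemma. It controls diagonal and off-diagonal elements together.

\begin{lemma}\label{lem:entries}
Assume \textup{(D)}. For every monomial $P$ in $X$,
\[
\sum_i\chi_{ii}\max_j|\tilde P_{ij}|^2\to0 .
\]
\end{lemma}

\begin{proof}
Fix $S$. Put $Q_s=\tilde P(s)\tilde P^\dagger$ and $\phi_S(s)=S^{-1}(1-|s|/S)_+$. Each pairing in $\G(Q_s)$ contains a chord joining the two factors, because the other pairings cancel. Hence
\[
|\G(Q_s)|\lesssim\sum_{j,k}|C_N(s+t_j-t_k)|.
\]
Both $\phi_{2S}$ and $|C_N|^2$ have nonnegative Fourier transforms, and $\phi_S\le4\phi_{2S}$. For every shift $t$, therefore,
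\[
\int\phi_S(s)|C_N(s+t)|^2ds\le4\int\phi_{2S}(s)|C_N(s)|^2ds .
\]
By (D) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:eps}
\lim_{S\to\infty}\limsup_{N\to\infty}\int\phi_S(s)\,|\G(Q_s)|\,ds=0 .
\end{equation}

Now let $P_\omega=S^{-1}\int_0^Se^{-i\omega s}\tilde P(s)\,ds$. For $\omega=E_i-E_j$ we have $(P_\omega)_{ij}=\tilde P_{ij}$, so
\begin{equation}\label{eq:filter}
|\tilde P_{ij}|^2\le(P_\omega P_\omega^\dagger)_{ii}=\int\phi_S(s)e^{-i\omega s}(Q_s)_{ii}\,ds .
\end{equation}

First take $j=i$, so that $\omega=0$, and sum with the weights $\chi_{ii}$. Proposition~\ref{pr:wick}(b) gives $\Tr\chi Q_s=\G(Q_s)\Tr\chi+o(1)$. Dominated convergence and Eq.~\eqref{eq:eps} then yield $\diag\tilde P\approx0$, for every monomial $P$ in $X$.

For general $j$, bound the right side of Eq.~\eqref{eq:filter} by $\int\phi_S(s)|(Q_s)_{ii}|\,ds$, which does not depend on $j$. The first step, applied to the monomials in $Q_s$, gives $\diag Q_s\approx\G(Q_s)$. A second use of Eq.~\eqref{eq:eps} completes the proof.
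\end{proof}

\emph{Property 1.} We use induction on $q$ plus the number of blocks of $\pi$. There are three cases.

(i) Suppose that $k-1\sim k$ for some $k$. Only the diagonal of $P_k$ enters, and $\diag P_k\approx\G(P_k)$ by Lemma~\ref{lem:entries}. Hence $D_\pi\approx\G(P_k)D_{\pi'}$, where $\pi'$ is obtained by fusing the two positions. It is still crossing, so the induction hypothesis applies.

(ii) Suppose that some position $k$ is a singleton. Sum over $i_k$ without restriction, and subtract the terms in which $i_k$ equals another index. The unrestricted sum is a crossing diagram with $q-1$ arguments, one of which is $P_kP_{k+1}$. The subtracted terms are crossing diagrams with one block fewer. The induction hypothesis applies to all of them.

(iii) Otherwise, choose $a<a'$ with $a\sim a'$ and $a'-a$ minimal. Then $a'\ge a+2$ and $a+1\not\sim a$. The position $a+1$ has a partner $b$, which by minimality lies outside $[a,a']$.

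Suppose first that $b>a'$. In Eq.~\eqref{eq:phases}, impose again the redundant constraints $i_a=i_{a'}\ne i_{a+1}=i_b$. This writes $D_\pi$ as an integral of terms $WMW'$, where $W,W'$ are words and
\[
M_{ij}=(1-\delta_{ij})\,(P_{a+1})_{ij}\,(W_1)_{ji}\,(W_2)_{ij}.
\]
Here $W_1$ is the word between positions $a+1$ and $a'$, and $W_2$ is the word between $a'$ and $b$. The phase representation shows that $M$ is a mixture. Put
\[
m_i=\max_j|(\tilde P_{a+1})_{ij}|,\qquad g_i=(W_1^\dagger W_1)_{ii}(W_2W_2^\dagger)_{ii}.
\]
Then
\begin{equation}
\|M\|_\chi^2\le\sum_i\chi_{ii}m_i^2g_i\le\Big(\sum_i\chi_{ii}m_i^2\Big)^{1/2}\Big(\sum_i\chi_{ii}(\tilde P_{a+1}\tilde P_{a+1}^\dagger)_{ii}\,g_i^2\Big)^{1/2}.
\end{equation}
The first factor tends to zero by Lemma~\ref{lem:entries}. The second sum is the $\chi$-trace of a mixture, so it is bounded uniformly in the phases. Lemma~\ref{lem:ideal} gives $D_\pi\approx0$.

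If $b<a$, the segment from $b$ to $a'$ is instead
\[
M_{ji}=(1-\delta_{ij})(W_2)_{ji}(P_{a+1})_{ij}(W_1)_{ji},
\]
with $W_2$ the word between $b$ and $a$. The same estimate bounds $\|M^\dagger\|_\chi$, which suffices by Lemma~\ref{lem:ideal}. \hfill$\square$

\emph{Property 2.} We use induction on $q$. For $q=1$, the claim is $\diag X\approx0$.

Let $\pi$ be non-crossing and different from the simple loop. Choose $a\sim a'$ with $a'-a>0$ minimal, so that $a'-a<q$. The positions strictly between $a$ and $a'$ are singletons, since a partner would produce a crossing or a closer pair.

Drop the requirement that these inner indices differ from the outer indices other than $i_a$. This adds only crossing diagrams, which are negligible by Property 1. The inner sum is now a simple loop of length $a'-a$ based at $i_a$. By induction and Lemma~\ref{lem:ideal}, we may replace it by the number $\Phi_{a'-a}[C_N](t_{a+1},\dots,t_{a'})$. What remains is a shorter non-crossing diagram, so the claim for $\pi$ follows by induction.

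It remains to treat the simple loop. The sum of all diagrams is $\diag[X(t_1)\cdots X(t_q)]$. By Lemma~\ref{lem:entries} and Eq.~\eqref{eq:lehner},
\[
\sum_\pi D_\pi\approx\sum_{\varpi\in NC(q)}\ \prod_{B\in\varpi}\Phi_{|B|}[C_N](\vec t_B).
\]
The crossing diagrams vanish, and the diagrams just treated account for every $\varpi$ with more than one block. The simple loop is therefore $\approx\Phi_q[C_N]$. This proves Property 2 and Theorem~\ref{th:eth}. \hfill$\square$

\subsection{Necessity of the decay condition}

A usual motivation for the full ETH is its insensitivity to the mixing of nearby levels \cite{deutsch,FK,vallini}. This suggests the following stable version of the identity. Round the energies to a grid of spacing $\epsilon$, and call the resulting operator $H'$. An orthonormal basis has \emph{resolution} $\epsilon$ if it diagonalizes such an $H'$. Every eigenbasis of $H$ qualifies, for every $\epsilon$. In such a basis we keep the definition~\eqref{eq:kq}, with $p_i=\langle i|\rho_E|i\rangle$.

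\begin{theorem}\label{th:conv}
Let $\Delta=o(\sqrt N)$. The following are equivalent:
\begin{itemize}
\item[(a)] Condition \textup{(D)} holds.
\item[(b)] Equation~\eqref{eq:main} holds for all $q\ge2$ and $t_j=o(L)$, in every sequence of bases with resolution $\epsilon_N\to0$.
\item[(c)] In every such sequence, $\kappa_q^E=\ave{k_q}_E+o(N^{q/2})$ at equal times for $q=2$ and $q=4$.
\end{itemize}
\end{theorem}

The proof is in App.~\ref{app:conv}. In short, \emph{the stable form of the whole hierarchy is equivalent to the decay of one two-point function.}

\section{Consequences and examples}\label{sec:ex}

\subsection{Four-point functions}

Let $\Delta=o(\sqrt N)$ and $C(0)>0$. In the out-of-time-order configuration, Theorem~\ref{th:free} gives
\begin{equation}\label{eq:plateau}
\frac{\kappa_4^E(t,0,t,0)}{\kappa_2^E(0,0)^2}\longrightarrow1\qquad\text{for all }t=o(L).
\end{equation}
Under (D), the same holds for the ETH cumulants. Freeness of $A(t)$ and $A$ would require this mixed cumulant to vanish, so \emph{an extensive observable does not become free at any time $o(L)$.} This agrees with the slow growth of commutators of extensive observables \cite{KGP}.

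Some restriction on the times is needed in Theorem~\ref{th:eth}. If the energy gaps are nondegenerate within each symmetry sector preserved by $A$, then the infinite-time average of $k_4^i(t,0,t,0)$ vanishes at fixed $N$.

By Lemma~\ref{lem:ideal}, $N^{-2}\ave{k_4}_E$ is bounded at all real times. Under (D), its Fourier transform therefore converges, as a distribution, to
\begin{equation}
\mu(d\omega_1)\,\mu(d\omega_2)\,\delta(\omega_1+\omega_3)\,\delta(\omega_2+\omega_4)\,d\omega_3\,d\omega_4 .
\end{equation}
Up to a thermal factor, this transform is the ETH function $F^{(4)}/N^2$. Its limit is concentrated on the plane $(\omega_1,\omega_2,-\omega_1,-\omega_2)$ examined numerically in Ref.~\cite{FPP}, and is singular across that plane. For local operators, narrow features on this plane were related to the butterfly effect in Ref.~\cite{chan}.

\subsection{The canonical ensemble}

The observable $A-\lambda H$ has the same ETH cumulants as $A$ for $q\ge2$, and its own coefficient $\lambda$ vanishes. Under (D), Corollary~\ref{cor} gives
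\[
\ave{k_q[A]}_\beta=\kappa_q^\beta[A-\lambda H]+o(N^{q/2}).
\]
Thus a single subtraction repairs the canonical identity at every order.

\subsection{Odd orders}

For odd $q$, Eq.~\eqref{eq:main} says only that both cumulants are $o(N^{q/2})$. The much smaller error in Eq.~\eqref{eq:FPP} cannot hold in general, as the case $q=3$ shows.

Fix $\Delta$ and the times, and replace $A$ by $A+\theta H$. This leaves $k_3$ unchanged. Let $A_0$ and $H_0$ be centered in $\rho_E$, and expand the third moment of $A_0+\theta H_0$. Terms with at least two factors $H_0$ are $O(\sqrt N)$. Moreover, $\av{H_0A_0(t)A_0(t')}_E=o(N)$. This follows from $A_0/\sqrt N\approx X$ and Eq.~\eqref{eq:window} with $f(x)=x^me^{-x^2/2}$, $m=0,1$. Commuting $H_0$ out of the middle position leaves
\[
\kappa_3^E[A+\theta H]-\kappa_3^E[A]=\theta\av{[A(t_1),H]A_0(t_3)}_E+o(N)=i\theta N\,C'(t_1-t_3)+o(N).
\]
The last step differentiates Theorem~\ref{th:free} for $q=2$, which is allowed because the second derivatives are bounded. Hence, if $C'(t_1-t_3)\ne0$, the difference $\kappa_3^E-\ave{k_3}_E$ is $o(N)$ for at most one value of $\theta$.

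\subsection{Two solvable cases}

Take the XX chain $H=J\sum_j(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y)$ with $J\neq0$, $A=\sum_j\sigma_j^x$ and $E=0$. Then $\beta=\lambda=0$, and $C(t)=e^{-4J^2t^2}$ \cite{BJ,CP}. Equation~\eqref{eq:main} thus holds with no unverified hypothesis, at all orders and in every eigenbasis. The identity does not require non-integrability, in line with Refs.~\cite{alves,pathak}.

Next take $H=\sum_j\sigma_j^z$ with the same $A$ and $E$. Here $C(t)=\cos2t$, so (D) fails. In the product basis, $k_q^i$ at equal times counts self-avoiding closed walks on a hypercube. To leading order, each spin that is flipped is flipped twice, which defines a pairing. The walk avoids itself exactly when this pairing is connected. The equal-time identity therefore holds in this particular basis, which shows why Theorem~\ref{th:conv} must quantify over bases.

\section{Conclusion and perspectives}\label{sec:concl}

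For an extensive observable, the suppression of crossing diagrams, the factorization of non-crossing ones and the identification of ETH cumulants with free cumulants all follow from the decay of one two-point function. The same function determines the value of every cumulant on the scale $N^{q/2}$. The window matters only through the energy variance $w$.

Our results concern sums over diagrams in most eigenstates of the full Hilbert space. They do not establish the ETH ansatz for individual matrix elements, and they give no convergence rate. Condition (D) is expected to hold when energy is the only conserved quantity, but we have not verified it for the non-integrable Ising chain of Ref.~\cite{FPP}. It would also be interesting to describe times proportional to $L$, where the plateau~\eqref{eq:plateau} should begin to decay.

\appendix

\section{Locality and moment bounds}\label{app:local}

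We write $O(L^{-\infty})$ for errors smaller than every inverse power of $L$. The following facts are standard consequences of the Lieb--Robinson bound and of the commutator series \cite{LR,BR}.
\begin{itemize}
\item If $b$ is quasi-local, $\ell\ge\sqrt L$ and $t=o(\ell)$, then $b(t)$ is within $O(L^{-\infty})$ of an operator supported within distance $\ell$ of the origin.
\item At bounded times, the finite- and infinite-volume evolutions of a local operator differ by $O(L^{-\infty})$.
\item Local operators are admissible. So are their Gaussian time averages, together with the derivatives and bounded complex-time translates of those averages. Products of admissible operators are admissible.
\end{itemize}

\emph{Equal-time moments.} For even $p$ and a fluctuation operator $Z=Z^B$,
\begin{equation}\label{eq:equal}
\av{(ZZ^\dagger)^{p/2}}_\beta\lesssim(|B|/N)^{p/2}.
\end{equation}
To see this, expand in sites $x_1,\dots,x_p$, and let $r$ be the largest distance from one of them to its nearest neighbor in the list. Truncate each factor to radius $r/4$ and apply (G2) to the most isolated one, which is centered. The term is then $O((1+r)^{-k})$ for every $k$. The sites form at most $p/2$ clusters of diameter at most $pr$, so there are $O(|B|^{p/2}(1+r)^{dp})$ lists with a given $r$. Summing over $r$ proves Eq.~\eqref{eq:equal}.

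\emph{A weighted H\"older inequality.} Let $\|\cdot\|_p$ be the Schatten norm. The Araki--Lieb--Thirring inequality \cite{ALT} gives, for $p\ge2$,
\begin{equation}\label{eq:ALT}
\|\chi^{1/p}M\|_p^p\le\Tr\chi(MM^\dagger)^{p/2}.
\end{equation}
The weight $\chi$ is the pointwise minimum of two Gibbs weights $\chi_\pm\propto e^{-(\beta\pm1/\Delta)H}$. Let $\Pi_\pm$ be complementary spectral projections on which $\chi=\chi_\pm$. For $\gamma\ge0$,
\[
\chi^{\gamma+1/p}Z\chi^{-\gamma}=\sum_\pm(\chi/\chi_\pm)^\gamma\,\chi^{1/p}\,Z\big(i\gamma(\beta\pm1/\Delta)\big)\,\Pi_\pm .
\]
The outer factors are contractions. For small $\gamma$, the $p$-norm of this operator is therefore at most $2[Z]_p$, where
\[
[Z]_p^p=\sup_{|\theta|\le\theta_0/2}\Tr\chi\big(Z(i\theta)Z(i\theta)^\dagger\big)^{p/2}.
\]
Now insert powers of $\chi$ between the factors of a word $W=U_0Z_1\cdots Z_nU_n$. For even $p$ large compared with $n+m$, H\"older's inequality gives
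\begin{equation}\label{eq:holder}
\|\chi^{(n+m)/p}W\chi^{-m/p}\|_{p/n}\le\prod_{k=1}^n2[Z_k]_p .
\end{equation}
Taking $\chi=\rho_\beta$ and $m=0$, and using Eq.~\eqref{eq:equal}, we obtain for all real times
\begin{equation}\label{eq:gibbsmom}
\big|\av{Z_1^{B_1}(t_1)\cdots Z_n^{B_n}(t_n)}_\beta\big|\lesssim\prod_k(|B_k|/N)^{1/2}.
\end{equation}

\section{Proof of Proposition~\ref{pr:wick}}\label{app:window}

\subsection{Wick's rule in the Gibbs state}

We first show that, for $t_j=o(L)$,
\begin{equation}\label{eq:gibbswick}
\av{Z_1(t_1)\cdots Z_n(t_n)}_\beta=\sum_{\text{pairings}}\ \prod_{\{j<k\}}\av{Z_j(t_j)Z_k(t_k)}_\beta+o(1).
\end{equation}
We use Bernstein's blocking method. Fix an integer $R$, and let $\ell=[L(1+\max_j|t_j|)]^{1/2}$. Cut the torus into $R^d$ cubes separated by corridors of width of order $\ell$. Since $\ell=o(L)$, Eq.~\eqref{eq:gibbsmom} shows that the corridors contribute $o(1)$.

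Expand each $Z_j$ over the cubes. Since $t_j=o(\ell)$, operators from different cubes commute, and their expectations factorize by (G2), up to $O(L^{-\infty})$. Terms that use some cube exactly once vanish to this accuracy.

Among the other terms, those that use some cube at least three times involve at most $(n-1)/2$ cubes. Each is $O(R^{-dn/2})$ by Eq.~\eqref{eq:gibbsmom}, so their sum is $O(R^{-d/2})$. The remaining terms are pairings on distinct cubes, and allowing the cubes to coincide costs $O(R^{-d})$. Letting $N\to\infty$ and then $R\to\infty$ proves Eq.~\eqref{eq:gibbswick}.

This settles the canonical case of the proposition. It also gives, for fixed $u$ and for $P$ a monomial in $X$,
\begin{equation}\label{eq:smallu}
\av{e^{iuY}}_\beta\to e^{-vu^2/2},\qquad \av{e^{iuY}\tilde P}_\beta\to0 .
\end{equation}
Indeed, $\av{Y^m\tilde P}_\beta\to0$ for each $m$, because $\av{YX(t)}_\beta\to0$. The Taylor remainder after $m$ terms is $\lesssim|u|^m\av{Y^{2m}}_\beta^{1/2}/m!$, which vanishes when $N\to\infty$ and then $m\to\infty$.

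\subsection{The characteristic function of the energy}

Let $\psi_s(O)=\av{e^{isH}O}_\beta$. Let $\Gamma$ be the set of times at which the infinite-volume evolution is the identity. It is a closed proper subgroup of $\mathbb R$, hence discrete. We claim that, for every monomial $P$ and every fixed $S$,
\begin{equation}\label{eq:char}
|\psi_s(P)|\lesssim\frac1{1+N\operatorname{dist}(s,\Gamma)^2},\qquad |s|\le S .
\end{equation}
The bound $|\psi_s(P)|\lesssim1$ follows from Eq.~\eqref{eq:gibbsmom} and the Cauchy--Schwarz inequality.

Let $b$ be a Gaussian time average of a Hermitian local operator, and let $c$ be $b$ or $\dot b$. Put $b'=b(s+i\beta)$ and $\zeta=bc-cb'$. Cyclicity of the trace gives $\psi_s(bO)=\psi_s(Ob')$. Hence
\begin{equation}\label{eq:kms}
\psi_s(\zeta O)=\psi_s(c\,[O,b']),\qquad m(s):=\av\zeta_\beta=\av{(b-b(s))\,c}_\beta .
\end{equation}

Suppose that $|m(s)|\ge N^{-1/2}$. If $P$ has $n$ factors, cut the torus into $n+2$ slabs of nearly equal width and expand each factor over the slabs. Each resulting product $P'$ leaves two slabs unused. Let $B_1,B_2$ be their middle thirds, and set
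\[
V_r=1-\frac1{|B_r|\,m(s)}\sum_{x\in B_r}\zeta_x,\qquad r=1,2 .
\]
Up to $O(L^{-\infty})$, the operator $b'_x$ commutes with $P'$ for $x\in B_2$, and with $V_2P'$ for $x\in B_1$. Using Eq.~\eqref{eq:kms} twice gives
\[
\psi_s(P')=\psi_s(V_1V_2P')+O(L^{-\infty}).
\]
Moreover, $\sqrt N\,m(s)V_r$ is a bounded multiple of a fluctuation operator. Equation~\eqref{eq:gibbsmom} therefore yields $|\psi_s(P)|\lesssim1/(N|m(s)|^2)$. This bound is trivially true when $|m(s)|<N^{-1/2}$.

It remains to choose $b$ and $c$ near each $s_*\in[-S,S]$. The limiting KMS state is faithful \cite{BR}, and Gaussian time averages are dense in the quasi-local algebra.
\begin{itemize}
\item If $s_*\notin\Gamma$, choose $c=b$ with $b(s_*)\ne b$ in infinite volume. Then $2\operatorname{Re}m(s_*)=\av{(b-b(s_*))^2}_\beta$ has a positive limit. So $|m|$ is bounded below near $s_*$ for large $N$.
\item If $s_*=0$, choose $c=\dot b\ne0$. Then $m(s)=-s\av{\dot b^2}_\beta+O(s^2)$, so $|m(s)|\gtrsim|s|$ near zero.
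\item If $s_*\in\Gamma$, then $e^{is_*H}$ commutes with each single-site unitary up to $O(L^{-\infty})$. Averaging over products of such unitaries shows that $e^{is_*H}$ is a phase up to $O(L^{-\infty})$. This reduces the problem to $s_*=0$.
\end{itemize}
Compactness proves Eq.~\eqref{eq:char}. Taking $P=1$ and $s=u/\sqrt N$ gives $e^{-vu^2/2}\lesssim(1+u^2)^{-1}$, so $v>0$.

Finally, substitute $s=s_*+u/\sqrt N$ near each $s_*\in\Gamma$. Equations~\eqref{eq:smallu} and \eqref{eq:char}, with dominated convergence, give
\begin{equation}\label{eq:L1}
\sqrt N\int_{-S}^S|\psi_s(P)|\,ds\lesssim1,\qquad \sqrt N\int_{-S}^S|\psi_s(\tilde P)|\,ds\to0 .
\end{equation}
The second statement is for monomials in $X$.

\subsection{Energy windows}

We now use the smoothing method of local limit theorems \cite{stone}. Define complex measures on the energy axis by
\[
\nu_O=\sqrt N\sum_i(\rho_\beta)_{ii}\,O_{ii}\,\delta_{E_i-E_*}.
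\]
Fix a Schwartz function $g\ge0$ with $\int g=1$ and $g>0$ on $[0,1]$. We choose it so that its Fourier transform has compact support meeting $\Gamma$ only at zero.

By Fourier inversion and Eq.~\eqref{eq:L1}, $\int g(x-y)\,\nu_{P^\dagger P}(dx)\lesssim1$ uniformly in $y$. The same holds for $\nu_1$. Since $|P_{ii}|\le1+(P^\dagger P)_{ii}$, it follows that
\begin{equation}\label{eq:unit}
|\nu_P|(I)\lesssim1\quad\text{for every interval $I$ of unit length}.
\end{equation}

Let $f$ be Lipschitz with $|f|+|f'|\lesssim e^{-|x|}$, and put $F(x)=f(x/\Delta)$. We claim that
\begin{equation}\label{eq:window}
\frac1\Delta\int|F|\,d|\nu_P|\lesssim1,\qquad \frac1\Delta\int F\,d\nu_{\tilde P}\to0 ,
\end{equation}
the second statement again being for monomials in $X$. The first follows from Eq.~\eqref{eq:unit} and $\Delta\ge\Delta_0$.

For the second, let $g_S(x)=Sg(Sx)$. By Eq.~\eqref{eq:L1}, $\int g_S(x-y)\,\nu_{\tilde P}(dx)\to0$ uniformly in $y$. Thus $\int(F*g_S)\,d\nu_{\tilde P}=o(\Delta)$ for fixed $S$. Applying Eq.~\eqref{eq:unit} to $F'$ gives
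\[
\int|F(x)-F(x-y)|\,|\nu_{\tilde P}|(dx)\lesssim|y| .
\]
Replacing $F*g_S$ by $F$ therefore costs $O(1/S)$, and we let $S\to\infty$.

We also need a lower bound on the normalization. Equations~\eqref{eq:smallu} and \eqref{eq:char} give, uniformly in $y$,
\[
\int g(x-y)\,\nu_1(dx)=(2\pi v)^{-1/2}e^{-y^2/2vN}+o(1).
\]
By Eq.~\eqref{eq:unit} and the decay of $g$, there is a fixed $R$ with $\nu_1([y-R,y+R])\gtrsim1$ for all $|y|\le\Delta=O(\sqrt N)$. Integrating over these $y$ gives $\nu_1([-\Delta-R,\Delta+R])\gtrsim\Delta$. Hence
\[
\av{e^{-(H-E_*)^2/2\Delta^2}}_\beta\gtrsim\Delta/\sqrt N ,
\]
and Eq.~\eqref{eq:square} yields $\rho_E\lesssim\chi$.

Parts (a) and (b) now follow from Eq.~\eqref{eq:window} with $f(x)=e^{-|x|}$ and $f(x)=x^me^{-x^2/2}$. For part (c) with $\delta=0$, Eq.~\eqref{eq:unit} gives $\Tr\chi|Y|^m\lesssim(\Delta/\sqrt N)^m$. For $\delta>0$, the Gibbs law of $Y$ tends to a Gaussian of variance $v$. Reweighting it by $e^{-y^2/2\delta}$ gives a Gaussian of variance $w$. \hfill$\square$

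\section{Proof of Lemma~\ref{lem:ideal}}\label{app:ideal}

Proposition~\ref{pr:wick}(a) gives $[Z]_p\lesssim1$. Equation~\eqref{eq:holder} with $m=0$ then gives $|\Tr\chi W|\lesssim1$ for words, and hence for mixtures.

Let $W,W'$ be words of lengths $n,n'$, and let $\eta=1/p$ with $p$ even and large. By cyclicity,
\[
\Tr\chi WMW'=\Tr\Big[\chi^{1-(n+n'+1)\eta}\,\big(\chi^{(n+1)\eta}W\chi^{-\eta}\big)\big(\chi^\eta M\big)\big(W'\chi^{n'\eta}\big)\Big].
\]
Apply H\"older's inequality, using Eq.~\eqref{eq:holder} for $W$ and $W'^\dagger$, and Eq.~\eqref{eq:ALT} for $M$. Together with the Cauchy--Schwarz inequality, this gives
\[
|\Tr\chi WMW'|\lesssim\big[\Tr\chi MM^\dagger\big]^{1/2p}\big[\Tr\chi(MM^\dagger)^{p-1}\big]^{1/2p}\lesssim\|M\|_\chi^{1/p}.
\]
By linearity, the bound extends to mixtures $W,W'$. Both $\|WMW'\|_\chi^2$ and $\|M^\dagger\|_\chi^2$ are traces of this form, which proves the lemma. \hfill$\square$

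\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

\emph{(a) implies (b).} Let $\chi'$ be the function defining $\chi$, evaluated at $H'$. The ratio $\chi'/\chi$ is bounded above and below, and $p_i\lesssim\chi'_{ii}$. Replace $\chi$ by $\chi'$, and allow the $U_k$ in a word to be any contractions commuting with $H'$. This class contains the diagonal contractions and the functions of $H$ bounded by one. Equation~\eqref{eq:holder} changes only by a bounded factor, so Lemma~\ref{lem:ideal} persists.

Equation~\eqref{eq:filter} holds exactly for the evolution $O[s]=e^{isH'}Oe^{-isH'}$. For a mixture $O$ and fixed $s$, the difference $O[s]-O(s)$ is $O(\epsilon_N)$ times a mixture. Also $\Tr\chi'P_0P_0^\dagger\lesssim\Tr\chi P_0P_0^\dagger$. So Lemma~\ref{lem:entries} persists too.

Finally, $H'$ is diagonal and $H-H'$ is $O(\epsilon_N)$ times an allowed contraction. We may therefore still replace $A$ by $\sqrt NX$ in $k_q$, up to $o(N^{q/2})$. The rest of the proof of Corollary~\ref{cor} is unchanged.

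Clearly (b) implies (c).

\emph{(c) implies (a).} Suppose that $\mu$ has atoms, with masses $m_\omega=\mu(\{\omega\})$. The long-time means of $|C|^2$ and $C^2$ are
\[
\alpha=\sum_\omega m_\omega^2>0,\qquad \alpha'=\sum_\omega m_\omega m_{-\omega}\ge0 .
\]
The weight defining $\rho_E$ has energy derivative $\lesssim\chi$. In traces against mixtures, we may thus interchange $\rho_E$, $\diag\rho_E$ and the same weight evaluated at $H'$, with error $O(\epsilon_N)$.

Let $\Pi_n$ be the spectral projections of $H'$. For $Q=X$ or $Q=X^2$, choose the basis to diagonalize each $\Pi_nQ\Pi_n$. Then
\[
\diag Q=\sum_n\Pi_nQ\Pi_n,\qquad \sum_ip_iQ_{ii}^2=\av{(\diag Q)\,Q}_E+o(1).
\]
Averaging over the offset of the grid turns $\diag Q$ into $\int K_\epsilon(s)Q(s)\,ds$. Here $K_\epsilon$ is the Fej\'er kernel with Fourier transform $(1-|\omega|/\epsilon)_+$. For fixed $\epsilon$, Proposition~\ref{pr:wick}(b) evaluates such averages by Wick's rule. We let $\epsilon_N\to0$ so slowly that the finitely many averages below converge to their long-time means.

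If $m_0>0$, take $Q=X$. At equal times,
\[
N^{-1}\big(\kappa_2^E-\ave{k_2}_E\big)=\sum_ip_iX_{ii}^2+o(1).
\]
The offset average of the right side tends to $m_0$. So (c) fails for a suitable sequence of offsets.

If $m_0=0$, take $Q=X^2$. Equation~\eqref{eq:filter} with $P=X$ and $j=i$ gives $\diag X\approx0$, since the long-time mean of $C$ vanishes. Terms of $\av{X^4}_E$ with equal neighboring indices are therefore negligible. Inclusion--exclusion on the events $i_0=i_2$ and $i_1=i_3$ gives
\begin{equation}\label{eq:defect}
N^{-2}\big(\kappa_4^E-\ave{k_4}_E\big)=T_1+T_2-T_3-2C(0)^2+o(1),
\end{equation}
where
\[
T_1=\sum_ip_iQ_{ii}^2,\qquad T_2=\av{X(\diag Q)X}_E,\qquad T_3=\sum_{i,j}p_i|X_{ij}|^4 .
\]
By Wick's rule, the offset averages of $T_1$ and $T_2$ tend to $C(0)^2+2\alpha'$ and $C(0)^2+2\alpha$, respectively.

To bound $T_3$, put $R_s=X[s]X$. The Fourier transform of $\phi_S$ is nonnegative and equals one at zero. Hence, for any $S$ and $S'$,
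\[
\sum_j|X_{ij}|^4\le\int\phi_S(s)\,|(R_s)_{ii}|^2ds\le\iint\phi_S(s)\phi_{S'}(u)\,\big(R_s[u]R_s^\dagger\big)_{ii}\,du\,ds .
\]
After averaging with $p_i$, the last factor tends to
\[
|C(s)|^2+C(u+s)C(u-s)+C(u)^2 .
\]
Letting $S'\to\infty$ and then $S\to\infty$ gives $\limsup T_3\le\alpha+m_0^2+\alpha'=\alpha+\alpha'$, uniformly in the offset. For a suitable sequence of offsets, Eq.~\eqref{eq:defect} is therefore at least $\alpha+\alpha'-o(1)$, and (c) fails. \hfill$\square$

\end{document}
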